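# Heavy sterile neutrinos at long baseline experiments: probabilities to all orders and an optimal reduction of the number of states

Claude

*Autonomous unpublished manuscript*

**Abstract**

Long baseline experiments do not resolve the oscillations of sterile neutrinos with $\Delta m^2\gtrsim0.1$ eV². At leading order, any number $n$ of such states acts through a single $3\times3$ matrix. We determine the corrections to all orders in $1/\Delta m^2$, for arbitrary mixing and any piecewise smooth density profile. The averaged probability is the sum of a coherent part and a leaking term of fourth order in the mixing. Through order $j$, the coherent part depends on exactly $j$ further matrices, the inverse mass moments of the sterile sector. We then show that every sterile sector can be replaced by one with at most $3k$ states that reproduces the coherent part through order $2k-1$. For layered matter we give an explicit error bound, which falls geometrically with $k$ and does not depend on $n$. The reduction is optimal: for a generic sector, the least number of states that reproduces order $j$ is $\min\{n,\,3\lfloor j/2\rfloor+3\}$.

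## I. Introduction

Nothing in the Standard Model fixes the number of sterile neutrinos. Fits to short baseline anomalies use one or two, whereas clockwork and extra-dimensional models contain whole bands or towers [1,2]. An oscillation analysis has to choose some number $n$, and it is important to know what is lost by that choice.

Dighe and Ray [3] addressed this question for heavy states at long baselines. They worked to second order in the small mixing angles, in uniform matter, and averaged over the fast oscillations. Neglecting the ratio of the matter term to the sterile splitting, they found that only a few combinations of mixing parameters survive for any $n$. These are entries of $WW^\dagger$, where $W$ is the active–heavy block of the mixing matrix.

This limit was later identified with non-unitary three-flavor mixing [4], and it remains the standard description of the averaged regime [5,6]. Fong, Minakata and Nunokawa [7,8] added a probability leaking term of order $W^4$. They also computed the finite-mass corrections through order $W^4$ in uniform matter, as model-dependent sums over the heavy states. Other analytic treatments are found in Refs. [9–11]. To our knowledge, it has not been determined which parameters govern these corrections in general, or how many states are needed to describe them. The corrections are not always negligible: for a 50 GeV beam and $\Delta m^2=0.1$ eV², the expansion parameter is about 0.1.

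We answer both questions without expanding in any mixing angle. We identify the relevant parameters at every order, construct a small model that reproduces them, and prove that no smaller model does so. All error estimates are uniform in $n$ and allow arbitrary degeneracies among the heavy states.

Some of our tools are standard. The elimination of fast states follows the idea of superadiabatic expansions [12], and the compression of the heavy sector is block Gauss quadrature [13]. Spectral descriptions of sterile sectors appear in Ref. [1]. Inverse mass moments and their Hankel ranks were used by Lu [14] to reconstruct the seesaw self-energy in vacuum. Our contribution is to show that such moments govern oscillations in matter, together with the error bound and its converse.

Section II gives the probabilities and Sec. III the reduction. Section IV discusses signatures and proves optimality, and Sec. V summarizes. The longer proofs are in the appendices.

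## II. Flavor conversion probabilities to all orders

Let $R=(N,W)$ denote the three active rows of the $(3+n)\times(3+n)$ mixing matrix, so that $NN^\dagger+WW^\dagger=1$. We measure squared masses from the midpoint of the light spectrum. The light ones form a diagonal matrix $m$ with $\|m\|\le b$, and the heavy ones form a diagonal matrix $D\ge\Omega>0$. Norms are operator norms, and $\theta\equiv\|W\|\le1$. All states are assumed to be relativistic. We call $(N,m)$ the light sector and $(W,D)$ the heavy sector.

With $\xi\equiv1/(2E)$, the evolution in the vacuum mass basis is

$$
i\,\partial_x\psi=\xi K\psi,\qquad K=K_0+R^\dagger AR,\qquad K_0={\rm diag}(m,D). \tag{1}
$$

Here $A=V(x)/\xi={\rm diag}(A_e+A_n,A_n,A_n)$ contains the charged and neutral current potentials. If $U$ is the evolution operator over the baseline $L$, then

$$
S=RUR^\dagger,\qquad P_{\alpha\beta}=|S_{\beta\alpha}|^2 . \tag{2}
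$$

For antineutrinos, $R\to R^*$ and $A\to-A$.

The path consists of $p$ layers with boundaries $0=x_0<\dots<x_p=L$. The potential is smooth on each closed layer and may jump between layers. The energy average is $\langle f\rangle=\int\varphi(\xi)f(\xi)\,d\xi$, where $\varphi\ge0$ is smooth, normalized and compactly supported in $\xi>0$.

The symbol $O(\cdot)$ refers to $\Omega\to\infty$. Its constants may depend on $b$, the profile, $\varphi$ and the order of the expansion, but not on $n$, $W$ or $D$.

We define the Hermitian $3\times3$ moments

$$
M_l\equiv WD^{-l}W^\dagger,\qquad \|M_l\|\le\theta^2\,\Omega^{-l}. \tag{3}
$$

The matrix $M_0=1-NN^\dagger$ contains the combinations found in Ref. [3].

Fix an order $j\ge0$ and put $q=j+1$. In each layer, given a $3\times3$ matrix function $X(x)$, form

$$
H=m+N^\dagger AX,\quad B_1=-AX,\quad B_{l+1}=\frac i\xi\,\partial_xB_l+B_lH,\quad Y=N+\sum_{l=1}^{q}M_lB_l . \tag{4}
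$$

Start from $X=N$, replace $X$ by $Y$ a total of $j$ times, and evaluate (4) once more. Let $T_\sigma$ be the evolution matrix of $i\partial_xT=\xi HT$ across layer $\sigma$. Define

$$
G(x,x')=1+\sum_{l,l'=1}^qB_l^\dagger(x)M_{l+l'}B_{l'}(x'),\qquad 
O_\sigma=G(x_\sigma^+,x_\sigma^+)^{-1}\,G(x_\sigma^+,x_\sigma^-),
$$

where $x_\sigma^\pm$ are the two sides of a boundary. The coherent amplitude of order $j$ is

$$
S^{[j]}=Y(L)\,T_pO_{p-1}T_{p-1}\cdots O_1T_1\,G(0,0)^{-1}Y^\dagger(0), \tag{5}
$$

with $M_l$ set to zero for $l>j$. It varies slowly with energy and involves the heavy sector only through $M_1,\dots,M_j$.

**Theorem 1.** *For every $j\ge0$ and every $\varphi$, the remainder $F=S-S^{[j]}$ averages out: $\langle F\rangle=O(\Omega^{-j-1})$. Moreover,*

$$
\langle P_{\alpha\beta}\rangle=\big\langle|S^{[j]}_{\beta\alpha}|^2\big\rangle+\mathcal C_{\alpha\beta}+O(\Omega^{-j-1}),\qquad \mathcal C_{\alpha\beta}\equiv\langle|F_{\beta\alpha}|^2\rangle, \tag{6}
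$$

*and*

$$
0\le\mathcal C_{\alpha\beta}\le(M_0)_{\alpha\alpha}(M_0)_{\beta\beta}+O(\theta^4/\Omega). \tag{7}
$$

The proof is in Appendix A. We comment on several features of the result.

- The case $j=0$ is the known non-unitary evolution with Hamiltonian $m+N^\dagger AN$ [4,8]. Each further order adds nine real parameters, however large $n$ is.

- For $j=1$, up to $O(\Omega^{-2})$ and for any profile,
$$
S^{[1]}=[1-M_1A(L)]\,N\,\mathcal T\exp\Big[-i\xi\!\int_0^L\!\big(m+N^\dagger AN-N^\dagger AM_1AN\big)dx\Big]N^\dagger\,[1-A(0)M_1]. \tag{8}
$$
Density gradients and jumps need no separate terms at this order.

- $\mathcal C$ is the leaking term of Refs. [7,8]. In vacuum, for well separated heavy masses, it equals $\sum_J|W_{\alpha J}|^2|W_{\beta J}|^2$. It is quartic in $W$, so we keep it separate from the moments.

- In practice, the limit of large $\Omega$ requires $\|A\|\ll\Omega$. It also requires the heavy oscillations to be averaged within each layer, and the density to vary little over a heavy oscillation length.

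When each layer is uniform, the coherent amplitude has a closed form. Let $\|A\|\le a$ and $r\equiv a+b\le\Omega/3$. By Weyl's inequality, $K$ has three eigenvalues in $[-r,r]$, and the others are at least $\Omega-a$. Let $\Pi_\sigma$ project on the three light eigenvectors in layer $\sigma$, and put $t_\sigma=\xi(x_\sigma-x_{\sigma-1})$. We define

$$
S^{\rm c}=R\,e^{-it_pK_p}\Pi_p\cdots e^{-it_1K_1}\Pi_1R^\dagger,\qquad P^{\rm c}_{\alpha\beta}=|S^{\rm c}_{\beta\alpha}|^2 . \tag{9}
$$

Appendix A also shows that $S^{\rm c}=S^{[j]}+O(\Omega^{-j-1})$ for every $j$.

## III. Reduction of any number of sterile neutrinos to at most $3k$

Fix $k\ge1$. Let $\mathcal K\subset\mathbb C^n$ be spanned by the columns of $W^\dagger,D^{-1}W^\dagger,\dots,D^{-(k-1)}W^\dagger$. The Gram matrix of these columns is the block Hankel matrix

$$
\mathcal H_k=[M_{l+l'}]_{l,l'=0}^{k-1},
$$

so $\dim\mathcal K={\rm rank}\,\mathcal H_k\le3k$. Let the columns of $Q$ be an orthonormal basis of $\mathcal K$ in which $Q^\dagger D^{-1}Q$ is diagonal. The reduced sector is

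$$
\widetilde W=WQ,\qquad \widetilde D=(Q^\dagger D^{-1}Q)^{-1}\ge\Omega . \tag{10}
$$

It has the same first $2k$ moments as the original sector [13]. Indeed, for $l\le k-1$ the columns of $D^{-l}W^\dagger$ lie in $\mathcal K$, and induction gives $Q\widetilde D^{-l}\widetilde W^\dagger=D^{-l}W^\dagger$. Multiplying two such identities, with or without a factor $D^{-1}$ between them, gives

$$
\widetilde M_l=M_l\qquad(0\le l\le2k-1). \tag{11}
$$

In particular, $\widetilde R=(N,\widetilde W)$ has orthonormal rows and can be completed to a unitary matrix. The reduced sector therefore defines an ordinary oscillation model with the same light sector. It does not depend on energy, baseline or profile, and it serves neutrinos and antineutrinos alike.

**Theorem 2.** *The original and reduced models have the same $S^{[2k-1]}$ for every piecewise smooth profile. For $p$ uniform layers with $r\le\Omega/3$, their amplitudes (9) obey*

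$$
\|S^{\rm c}-\widetilde S^{\rm c}\|\le\Big(7pk+\frac{aL}{2E}\Big)\,\eta_k,\qquad 
\eta_k=\frac{2\theta^2a}{(\Omega-r)(1+s)}\,\kappa^{2k-1}, \tag{12}
$$

*where $s=\sqrt{1-r/\Omega}$ and $\kappa=(1-s)/(1+s)\simeq r/(4\Omega)$.*

The first statement follows from (5) and (11). The bound is proved in Appendix B. Since the amplitudes (9) are contractions, the coherent probabilities differ by at most twice this bound.

The table lists the right-hand side of (12) in units of $\theta^2$, rounded upward, for one layer and $b=1.3\times10^{-3}$ eV². The first two rows use the neutrino factory baseline and maximal energy of Ref. [3].

| $L$ (km) | $E$ (GeV) | $a$ (eV²) | $\Omega$ (eV²) | 3 states | 6 states | 9 states |
|---|---|---|---|---|---|---|
| 7000 | 50 | $10^{-2}$ | 0.1 | $4\times10^{-2}$ | $6\times10^{-5}$ | $7\times10^{-8}$ |
| 7000 | 50 | $10^{-2}$ | 1 | $4\times10^{-4}$ | $5\times10^{-9}$ | $5\times10^{-14}$ |
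| 1300 | 5 | $5.5\times10^{-4}$ | 0.1 | $2\times10^{-4}$ | $9\times10^{-9}$ | $3\times10^{-13}$ |

We note the following consequences.

- A $3+3$ model contains the complete first correction to non-unitary mixing for every heavy sector. If $M_0$ is invertible, its squared masses are the roots $z$ of $\det(M_0-zM_1)=0$.

- The number of states needed for a given accuracy grows only logarithmically with the inverse of that accuracy. This includes arbitrarily long towers above $\Omega$.

- The reduction does not reproduce the leaking term. Both models obey (7) with the same $M_0$, so their total averaged probabilities differ by at most $(M_0)_{\alpha\alpha}(M_0)_{\beta\beta}+O(\theta^4/\Omega)+O(\Omega^{-2k})$. A fit sensitive to $\theta^4$ must treat $\mathcal C$ separately.

## IV. Signatures of the moments and the minimal number of states

The effect of $M_1$ is easily seen in the muon channel. Take uniform matter, $\theta_{13}=\Delta m^2_{21}=0$ and $\theta_{23}=\pi/4$. Write $N$ as $1-M_0/2$ times the three-flavor mixing matrix, and keep terms linear in $M_0$ and $M_1$.

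In the $\mu$–$\tau$ block of (8), the Hamiltonian is shifted by $-A_n(M_0+A_nM_1)$ and each vertex by $-(M_0/2+A_nM_1)$. With $\Delta_{32}=\Delta m^2_{32}L/4E$ and $\Delta_n=A_nL/4E$, this gives

$$
P^{\rm c}_{\mu\mu}\simeq\big[1-2(M_0+2A_nM_1)_{\mu\mu}\big]\cos^2\Delta_{32}+2\,{\rm Re}(M_0+A_nM_1)_{\mu\tau}\,\Delta_n\sin2\Delta_{32}.
$$

The asymmetry proposed in Ref. [3] becomes

$$
P^{\rm c}_{\mu\mu}-P^{\rm c}_{\bar\mu\bar\mu}\simeq4\,{\rm Re}(M_0)_{\mu\tau}\,\Delta_n\sin2\Delta_{32}-8A_n(M_1)_{\mu\mu}\cos^2\Delta_{32}. \tag{13}
$$

For $n=1$, this agrees with the expansion of the formulas in the appendix of Ref. [3]. The second term survives without any mixing to $\nu_\tau$. A measurement of it would bound the lightest heavy state from above, since (3) implies $\min D\le(M_0)_{\mu\mu}/(M_1)_{\mu\mu}$.

We now show that every moment is relevant. Fix the energy and a light sector. Consider matter with $A=\varrho A_0$, where $A_0$ is real, diagonal and invertible. We assume:

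1. $N$ is invertible and has no zero entry.
2. $N^\dagger A_0N$ has no zero off-diagonal entry.
3. The six differences $m_g-m_{g'}$ with $g\ne g'$ are distinct.

These conditions hold for Earth matter and the measured parameters when the non-unitarity is small, since then $(N^\dagger A_0N)_{gg'}$ is approximately proportional to $N^*_{eg}N_{eg'}$.

Take any two heavy sectors that complete this light sector. Let $d$ be the supremum of $|P^{\rm c}_{\alpha\beta}-\widetilde P^{\rm c}_{\alpha\beta}|$ over all channels and over paths made of one uniform layer, alone or followed by a layer of vacuum. The densities range over $0<\varrho\le\varrho_0$ and the thicknesses over $(0,L_0]$, with $\varrho_0$ and $L_0$ arbitrary but fixed.

**Theorem 3.** *For every $j\ge1$ there is a constant $C$ such that, for all sufficiently large $\Omega$ and any two such sectors with $D,\widetilde D\ge\Omega$,*

$$
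\max_{1\le l\le j}\|M_l-\widetilde M_l\|\le C\,(d+\Omega^{-j-1}). \tag{14}
$$

The proof is in Appendix C. It uses only the oscillating terms of the probabilities, so adding free constants to them would not hide a difference in the moments. Together with Theorem 1, it shows that $M_1,\dots,M_j$ are exactly the additional parameters at order $j$.

**Corollary.** *Let $D=\Omega\widehat D$ with $W$ and $\widehat D\ge1$ fixed, and put $k=\lfloor j/2\rfloor+1$. Consider competing models with the same light sector and with heavy squared masses at least a fixed positive multiple of $\Omega$. Their heavy sectors may otherwise depend arbitrarily on $\Omega$. The least number of heavy states for which $d=o(\Omega^{-j})$ is ${\rm rank}\,\mathcal H_k$. For a generic sector this equals $\min(n,3k)$.*

*Proof.* The reduced model has ${\rm rank}\,\mathcal H_k$ states. By (12) it achieves $d=O(\Omega^{-2k})$, and $2k>j$.

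Conversely, suppose that $\tilde n$ states achieve $d=o(\Omega^{-j})$. We have $\widetilde M_0=M_0$, and (14) gives $\Omega^l\widetilde M_l\to W\widehat D^{-l}W^\dagger$ for $1\le l\le j$. Since $2k-2\le j$, the matrix $[\Omega^{l+l'}\widetilde M_{l+l'}]_{l,l'=0}^{k-1}$ converges to the Hankel matrix of $(W,\widehat D)$, whose rank is that of $\mathcal H_k$. It is a Gram matrix of vectors in $\mathbb C^{\tilde n}$, and rank cannot increase in a limit. Hence $\tilde n\ge{\rm rank}\,\mathcal H_k$.

Finally, choose distinct masses and let the columns of $W$ point along the three flavor axes in turn. The vectors spanning $\mathcal K$ then form three Vandermonde blocks of total rank $\min(n,3k)$. The corresponding minor is a nonzero polynomial in the entries of $W^\dagger$ and $D^{-1}$, so it is generically nonzero. ∎

## V. Conclusions

The independence of long baseline signals from the number of heavy sterile neutrinos, found at leading order in Ref. [3], is the first step of a hierarchy. Each order in the inverse sterile splitting adds one Hermitian matrix to the coherent probabilities. Every second order makes up to three more states distinguishable.

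For a generic sector with many states, three states are necessary and sufficient through first order, six through third order, and $3k$ through order $2k-1$. These results hold for arbitrary mixing, and the sufficiency holds for any piecewise smooth density profile. For layered matter, Eq. (12) bounds the error made by analyzing a small model in place of the true one.

The results do not cover the active–sterile resonance region, or near detectors that resolve the heavy oscillations. The leaking term has been bounded but not reduced. Theorem 3 concerns what the probabilities determine in principle, and the precision attainable on $M_1$ at a given facility requires a separate study.

## Appendix A: Elimination of the heavy states

Let $\xi$ range over a closed complex rectangle that is symmetric about the real axis, excludes zero, and has the support of $\varphi$ in its interior. For a matrix function $f$, write $f^\sharp(\xi)=f(\bar\xi)^\dagger$. Equation (5) is continued analytically by replacing $\dagger$ with $\sharp$. Note that $K^\sharp=K$.

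**Slow solutions.** At first we keep all the moments in (4) and (5). Each $B_l$ is a polynomial in $X$ and its derivatives, with coefficients bounded independently of $\Omega$, and $M_l=O(1/\Omega)$ for $l\ge1$. Each iteration therefore reduces $Y-X$ and all its derivatives by a factor $O(1/\Omega)$. At the end, $Y-X=O(\Omega^{-q})$.

Define

$$
\Psi=\begin{pmatrix}1\\Z\end{pmatrix},\qquad Z=\sum_{l=1}^qD^{-l}W^\dagger B_l=O(\theta/\Omega).
$$

Then $R\Psi=Y$ and $\Psi^\sharp(x)\Psi(x')=G(x,x')$. On substituting (4), the sum over $l$ telescopes:

$$
K\Psi-\frac i\xi\,\partial_x\Psi-\Psi H=R^\dagger A(Y-X)-\begin{pmatrix}0\\D^{-q}W^\dagger B_{q+1}\end{pmatrix}=O(\Omega^{-q}). \tag{A1}
$$

Now let ${\rm Im}\,\xi=-y\le0$. Every solution of (1) satisfies

$$
\partial_x\|\psi\|^2=-2y\,\psi^\dagger K_0\psi\le2yb\,\|\psi\|^2, \tag{A2}
$$

so the forward evolution is uniformly bounded.

Consider one layer, with evolution operator $U_\sigma$. Let $\mathcal P=\Psi(\Psi^\sharp\Psi)^{-1}\Psi^\sharp$, evaluated at its entrance. Duhamel's formula and (A1) give

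$$
U_\sigma\mathcal P=U^{\rm s}_\sigma+O(\Omega^{-q}),\qquad 
U^{\rm s}_\sigma\equiv\Psi_{\rm out}\,T_\sigma\,(\Psi^\sharp_{\rm in}\Psi_{\rm in})^{-1}\Psi^\sharp_{\rm in}. \tag{A3}
$$

The product $RU^{\rm s}_p\cdots U^{\rm s}_1R^\dagger$ is the expression (5). It is a smooth function of the moments, so removing those with $l>j$ changes it by $O(\Omega^{-q})$.

**Fast solutions.** Let $\psi=(u,v)$ be a solution with initial value $(1-\mathcal P)\psi_0$, where $\|\psi_0\|=1$. The vector $w=\Psi^\sharp\psi=u+Z^\sharp v$ vanishes initially. The $\sharp$-adjoint of (A1) gives

$$
\frac i\xi\,\partial_xw=H^\sharp w+O(\Omega^{-q}),
$$

so $\|w\|\le\delta=O(\Omega^{-q})$ throughout the layer.

For large $\Omega$ we have $\|Z^\sharp\|\le1/2$ and $b\le\Omega/2$. Then $\|u\|^2\le\frac12\|\psi\|^2+2\delta^2$, and

$$
\psi^\dagger K_0\psi\ge\Omega\|\psi\|^2-(\Omega+b)\|u\|^2\ge\tfrac14\Omega\,\big(\|\psi\|^2-12\delta^2\big).
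$$

Inserting this in the equality in (A2), we find after a distance $\ell$ that

$$
\|\psi\|^2\le e^{-y\Omega\ell/2}\,\|\psi_{\rm in}\|^2+12\delta^2 .
$$

We combine this with (A3) and multiply over the layers. If $\ell_0$ is the least thickness, the result is

$$
\|F\|\le C\big(e^{-y\Omega\ell_0/4}+\Omega^{-q}\big). \tag{A4}
$$

**Energy average.** Let $f$ be either $F_{\beta\alpha}$ or $F_{\beta\alpha}(\xi)\,\overline{S^{[j]}_{\beta\alpha}(\bar\xi)}$. Both are analytic and obey (A4). For real $\xi$, define

$$
I(y)=\int d\xi\,f(\xi-iy)\sum_{l=0}^{q-1}\frac{(-iy)^l}{l!}\,\varphi^{(l)}(\xi).
$$

Integration by parts gives

$$
\frac{dI}{dy}=\frac{i(-iy)^{q-1}}{(q-1)!}\int d\xi\,\varphi^{(q)}(\xi)\,f(\xi-iy).
$$

At a fixed $y_0>0$ in the rectangle, (A4) gives $I(y_0)=O(\Omega^{-q})$. It also gives $\int_0^{y_0}|dI/dy|\,dy=O(\Omega^{-q})$. Hence $\langle f\rangle=I(0)=O(\Omega^{-q})$.

The first choice of $f$ proves the statement about $\langle F\rangle$. The second removes the interference term in $|S^{[j]}_{\beta\alpha}+F_{\beta\alpha}|^2$ and proves (6).

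**The leaking term.** Take real $\xi$ and apply the construction with $q=1$. Both $Z$ and the right-hand side of (A1) are then $O(\theta/\Omega)$. The heavy–light block $U_{hl}$ of the evolution operator is therefore $O(\theta/\Omega)$ along the whole path. By unitarity, $U_{lh}$ has the same norm.

The light block obeys

$$
i\partial_xU_{ll}=\xi(m+N^\dagger AN)U_{ll}+\xi N^\dagger AW\,U_{hl},
$$

whose last term is $O(\theta^2/\Omega)$. It follows that

$$
S=S^{[0]}+WU_{hh}W^\dagger+O(\theta^2/\Omega).
$$

By (3), also $S^{[j]}=S^{[0]}+O(\theta^2/\Omega)$. Since $\|U_{hh}\|\le1$,

$$
|F_{\beta\alpha}|\le\sqrt{(M_0)_{\alpha\alpha}(M_0)_{\beta\beta}}+O(\theta^2/\Omega).
$$

Squaring proves (7). ∎

**Uniform layers.** Here $\partial_x\Psi=0$. For real $\xi$, the matrix $\Xi=(1-\Pi_\sigma)\Psi$ obeys $K\Xi-\Xi H=O(\Omega^{-q})$. Since $\|K\Xi\|\ge(\Omega-a)\|\Xi\|$ and $H$ is bounded, $\Xi=O(\Omega^{-q})$.

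The orthogonal projectors $\mathcal P$ and $\Pi_\sigma$ both have rank three, so they differ by $O(\Omega^{-q})$. Equation (A3) then gives $S^{\rm c}=S^{[j]}+O(\Omega^{-q})$.

## Appendix B: Error of the reduced model

**The unmatched moments.** Put $\delta M_l=M_l-\widetilde M_l$. In this paragraph, $s$ and $\kappa$ are the functions of Theorem 2 with $r$ replaced by $z$. The generating function of the Chebyshev polynomials ${\sf T}_l$ gives, for $0\le y\le1/\Omega$,

$$
\frac{y}{1-zy}=\frac{1-s}{zs}+\sum_{l\ge1}\frac{2\kappa^l}{zs}\,{\sf T}_l(2\Omega y-1).
$$

Set $y=D^{-1}$, multiply by $W$ and $W^\dagger$ on the two sides, and subtract the same expression for the reduced sector. The left-hand side becomes $\sum_{l\ge0}\delta M_{l+1}z^l$. On the right, the terms with $l<2k$ cancel by (11). Each remaining matrix coefficient has norm at most $2\theta^2$, because $|{\sf T}_l|\le1$.

Both $\kappa$ and $1/s$ have nonnegative Taylor coefficients in $z$. Therefore $\|\delta M_{l+1}\|$ is at most the coefficient of $z^l$ in

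$$
e(z)=2\theta^2\sum_{l\ge2k}\frac{2\kappa^l}{zs}=\frac{2\theta^2\kappa^{2k-1}}{(\Omega-z)(1+s)}. \tag{B1}
$$

Write $\eta=\eta_k=a\,e(r)$. For $r\le\Omega/3$ we have $s>0.816$ and $\kappa<0.1011$, so $k\eta\le0.056$. Moreover,

$$
\frac{r\,e'(r)}{e(r)}=\frac{2k-1}{s}+\frac r\Omega\Big[\frac1{s^2}+\frac1{2s(1+s)}\Big]\le2.5k .
$$

Hence $a^2e'(r)\le2.5k\eta\le0.14$.

**Lifting the eigenvectors.** In a given layer, let $\widetilde\Psi=(u;\tilde v)$ be the matrix of orthonormal light eigenvectors of the reduced model. Let $\Lambda$ be the diagonal matrix of eigenvalues and $Y=\widetilde R\widetilde\Psi$. The eigenvalue equation reads

$$
u\Lambda-mu=N^\dagger AY,\qquad \tilde v=-\sum_{l\ge0}\widetilde D^{-l-1}\widetilde W^\dagger AY\Lambda^l . \tag{B2}
$$

Define $\Phi=(u;v)$, where $v$ is the same series with $(W,D)$ in place of $(\widetilde W,\widetilde D)$. Then $K_0\Phi-\Phi\Lambda=-R^\dagger AY$, and

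$$
R\Phi-Y=-\sum_{l\ge0}\delta M_{l+1}AY\Lambda^l,\qquad K\Phi-\Phi\Lambda=R^\dagger A(R\Phi-Y).
$$

For any two layers,

$$
\Phi_\sigma^\dagger\Phi_{\sigma'}-\widetilde\Psi_\sigma^\dagger\widetilde\Psi_{\sigma'}=\sum_{l,l'\ge0}\Lambda_\sigma^lY_\sigma^\dagger A_\sigma\,\delta M_{l+l'+2}\,A_{\sigma'}Y_{\sigma'}\Lambda_{\sigma'}^{l'} .
$$

Using $\|Y\|\le1$, $\|\Lambda\|\le r$ and (B1), we obtain

$$
\|R\Phi-Y\|\le\eta,\qquad \|K\Phi-\Phi\Lambda\|\le a\eta,\qquad 
\|\Phi_\sigma^\dagger\Phi_{\sigma'}-\widetilde\Psi_\sigma^\dagger\widetilde\Psi_{\sigma'}\|\le2.5k\eta . \tag{B3}
$$

In particular, $\|\Phi\|\le1.07$.

Let $\Xi=(1-\Pi)\Phi$. The second bound gives $(\Omega-a-r)\|\Xi\|\le a\eta$, and so $\|\Xi\|\le\eta$. Since $\Pi$ has rank three,

$$
\|\Pi-\Pi\Phi\Phi^\dagger\Pi\|=\|1-\Phi^\dagger\Pi\Phi\|\le2.5k\eta+\eta^2 .
$$

The off-diagonal blocks of $\Phi\Phi^\dagger$ contribute at most $1.07\eta$, and its heavy block at most $\eta^2$. Thus

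$$
\|\Pi-\Phi\Phi^\dagger\|\le3.7k\eta. \tag{B4}
$$

**Propagation.** Equations (B3) and (B4) give one estimate for each part of the path:

$$
\begin{aligned}
\text{source:}\quad&\|\Pi_1R^\dagger-\Phi_1Y_1^\dagger\|\le(3.7k+1.07)\eta,\\
\text{layer:}\quad&\|e^{-itK}\Phi-\Phi e^{-it\Lambda}\|\le ta\eta,\\
\text{boundary:}\quad&\|\Pi_{\sigma+1}\Phi_\sigma-\Phi_{\sigma+1}\widetilde\Psi^\dagger_{\sigma+1}\widetilde\Psi_\sigma\|\le1.07(3.7+2.5)k\eta\le7k\eta,\\
\text{detector:}\quad&\|R\Phi_p-Y_p\|\le\eta .
\end{aligned}
$$

Applying them in (9) from right to left converts $S^{\rm c}$ into

$$
Y_pe^{-it_p\Lambda_p}\widetilde\Psi_p^\dagger\widetilde\Psi_{p-1}\cdots e^{-it_1\Lambda_1}Y_1^\dagger=\widetilde S^{\rm c}.
$$

Each error is multiplied only by contractions, so the errors add. The source and detector together contribute less than $7k\eta$, there are $p-1$ boundaries, and $\sum_\sigma t_\sigma=L/2E$. This proves (12). ∎

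## Appendix C: Recovering the moments from the probabilities

For either sector, let $\Lambda={\rm diag}(\lambda_i)$, $u$ and $Y$ describe its light eigenvectors in matter. As in (B2),

$$
u\Lambda-mu=N^\dagger AY,\qquad Nu-Y=\sum_{l\ge0}M_{l+1}AY\Lambda^l . \tag{C1}
$$

The coherent amplitude is $Ye^{-it_1\Lambda}Y^\dagger$ for the matter layer alone. It is $Ne^{-it_2m}u\,e^{-it_1\Lambda}Y^\dagger$ when a vacuum layer follows.

Put $B=N^\dagger A_0N$, and let the unitary matrix $u_0$ diagonalize $m+\varrho B$ with eigenvalues $\Lambda_0$. For small $\varrho>0$, the off-diagonal entries of $u_0$ are $\varrho B_{gi}/(m_i-m_g)+O(\varrho^2)$. By assumptions 1–3, $u_0$ and $Nu_0$ then have no zero entry, and the six differences of the entries of $\Lambda_0$ are distinct.

Fix such a $\varrho$, and fix the column phases by $u_{ii}>0$. The heavy components of the eigenvectors are $O(1/\Omega)$, so for both sectors

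$$
(\Lambda,u,Y)=(\Lambda_0,u_0,Nu_0)+O(1/\Omega).
$$

**The probabilities determine $(\Lambda,u,Y)$.** Since $N^\dagger A$ is invertible, the first equation of (C1) defines a smooth manifold with coordinates $(\Lambda,u)$. Suppose that a tangent vector at $(\Lambda_0,u_0,Nu_0)$ leaves all the probabilities stationary. We show that it vanishes.

The functions $e^{-i\omega t}$ and $te^{-i\omega t}$ with distinct $\omega$ are linearly independent on any interval. Hence the frequency and the coefficient of each oscillating term are separately stationary.

The one-layer survival probability contains the terms $|Y_{\alpha i}|^2|Y_{\alpha i'}|^2e^{-i(\lambda_i-\lambda_{i'})t_1}$. Using all three pairs $i\ne i'$, we find that $\delta\Lambda=c\,1$ with $c$ real, and that $\delta\ln Y_{\alpha i}$ is imaginary.

In the two-layer probability, take $g\ne g'$ and $i\ne i'$. The coefficient of $e^{-i(m_g-m_{g'})t_2-i(\lambda_i-\lambda_{i'})t_1}$ is

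$$
N_{\beta g}N^*_{\beta g'}\,(u_{gi}Y^*_{\alpha i})\,(u_{g'i'}Y^*_{\alpha i'})^* .
$$

For fixed $\alpha$, the variations $f_{gi}=\delta\ln(u_{gi}Y^*_{\alpha i})$ therefore satisfy $f_{gi}+f^*_{g'i'}=0$.

Join two cells of a $3\times3$ array when they differ in both row and column. Along an edge of this graph, ${\rm Im}f$ is constant and ${\rm Re}f$ changes sign. The graph is connected and contains a triangle, so $f_{gi}=i\phi_\alpha$ with $\phi_\alpha$ real.

Because $\delta\ln u_{ii}$ is real, the case $g=i$ gives $\delta Y=-i\phi Y$, where $\phi={\rm diag}(\phi_\alpha)$. The other cases then give $\delta u=0$. The first equation of (C1) becomes

$$
c\,1=-iN^\dagger A\phi N .
$$

The left side is Hermitian and the right side is anti-Hermitian. Hence $c=0$ and $\phi=0$, and the tangent vector vanishes.

The manifold is finite dimensional, so finitely many choices of thickness already give a map with injective differential. Such a map has a Lipschitz inverse near the base point. For large $\Omega$, the triples $(\Lambda,u,Y)$ of the two sectors thus differ by $O(d)$.

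**These data determine the moments.** Subtract the second equations of (C1) for the two sectors. The series are Lipschitz in $(\Lambda,Y)$, and their terms with $l\ge j$ sum to $O(\Omega^{-j-1})$. Therefore

$$
\sum_{l=0}^{j-1}\delta M_{l+1}AY\Lambda^l=O(d+\Omega^{-j-1}).
$$

Multiply on the right by $u_0^\dagger/\varrho$, and put $\epsilon=\max_{1\le l\le j}\|\delta M_l\|$. This gives

$$
\sum_{l=0}^{j-1}\delta M_{l+1}A_0N\,(m+\varrho B)^l=O\big(d+\Omega^{-j-1}+\epsilon/\Omega\big). \tag{C2}
$$

The left side is a polynomial in $\varrho$ of degree at most $j-1$. Using (C2) at $j$ fixed small values of $\varrho$ bounds each of its coefficients in the same way.

The leading coefficient is $\delta M_jA_0NB^{j-1}$. The matrices $A_0$, $N$ and $B$ are invertible, so the bound holds for $\delta M_j$. Descending in the degree gives it for every $\delta M_l$. Thus $\epsilon\le C(d+\Omega^{-j-1}+\epsilon/\Omega)$. For large $\Omega$ the last term can be absorbed on the left, which proves (14). ∎

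## References

[1] H. Banks, K. J. Kelly, M. McCullough and T. Zhou, arXiv:2311.06352.

[2] A.-Y. Bai, A. Chatrabhuti, Y.-Y. Huang, H. Isono and J. Tang, arXiv:2601.00790.

[3] A. Dighe and S. Ray, arXiv:0709.0383.

[4] M. Blennow, P. Coloma, E. Fernández-Martínez, J. Hernández-García and J. López-Pavón, JHEP **04** (2017) 153, arXiv:1609.08637.

[5] M. Blennow *et al.*, arXiv:2502.19480.

[6] J. Hernández-García, J. López-Pavón and S. Urrea, arXiv:2604.20951.

[7] C. S. Fong, H. Minakata and H. Nunokawa, arXiv:1609.08623.

[8] C. S. Fong, H. Minakata and H. Nunokawa, arXiv:1712.02798.

[9] Y.-F. Li and S. Luo, arXiv:1508.00052.

[10] S. J. Parke and X. Zhang, arXiv:1905.01356.

[11] D. S. Chattopadhyay *et al.*, arXiv:2211.03473.

[12] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[13] G. H. Golub and G. Meurant, *Matrices, Moments and Quadrature with Applications* (Princeton University Press, 2010).

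[14] J. Lu, arXiv:2609.00888.
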